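\documentclass[12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\ap}{\mathrm{ap}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathrm{K}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Del}{Del}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\Cone}{Cone}
\DeclarePairedDelimiter{\trunc}{\lVert}{\rVert}

\title{Recognising loop spaces in homotopy type theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

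\begin{document}

\begin{abstract}
We determine the type of deloopings of an arbitrary pointed type in homotopy
type theory. It is the limit of a tower of $A_k$-structures, defined by
iterating a torsor construction. For truncated types we give an optimal bound
on the number of stages needed. The same construction deloops maps, describes
higher equivalence relations, and yields a stabilisation theorem for types that
need not be truncated.
\end{abstract}

\maketitle

\section{Introduction}

Which pointed types are loop spaces, and in how many ways? For topological
spaces the answer goes back to Stasheff \cite{stasheff}: one needs a group-like
multiplication with an infinite sequence of associativity laws, an
$A_\infty$-structure. In homotopy type theory the difficulty has been to state
such an answer, as no general way is known to write down infinitely many
coherences. The available results concern cases where few of them matter.
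W\"arn \cite[Theorem~2]{warn} shows that a pointed type has a unique delooping
if its type of $H$-space structures is contractible. This covers the
$n$-connected $2n$-truncated types of \cite{highergroups} and the central types
of \cite{central}. Hart and Milner \cite{twogroups} treat deloopings of
$1$-types by means of coherent $2$-groups. Allioux, Finster and Sozeau
\cite{opetopic} define $A_\infty$-groups in an extension of type theory, and
leave the comparison with pointed connected types open. W\"arn's note ends by
announcing an infinitary description of higher groups, of higher equivalence
relations, and of their morphisms. It gives no construction, and we know of no
account that has appeared since.

Here we remove the hypothesis from W\"arn's theorem. For every pointed type $X$
we define, by recursion on $k$, a tower
$1 = A_1(X) \leftarrow A_2(X) \leftarrow A_3(X) \leftarrow \cdots$
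in which $A_2(X)$ is his type of $H$-space structures. Writing $\Del(X)$ for
the type of deloopings of $X$, we prove that
\[ \Del(X) \simeq \lim\nolimits_k A_k(X) \]
with no assumption on $X$ (Theorem~\ref{main}). If $X$ is $n$-connected and
$t$-truncated, then $\Del(X) \to A_k(X)$ is $(t+2-(k+1)(n+2))$-truncated
(Corollary~\ref{range}), and this is optimal for every $k \ge 2$
(Theorem~\ref{sharp}). We then treat maps and higher equivalence relations, and
identify the tower with a type-theoretic form of Stasheff's. We also show that
W\"arn's original hypothesis makes $X$ an \emph{infinite} loop space in a unique
way (Theorem~\ref{stab}), as was known for the two classes of examples above.

For spaces, recognition and obstruction theory of this kind are classical. Our
contribution is to formulate and prove them in the type theory of
\cite{hottbook}, without Whitehead's principle or semisimplicial types. Before
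Section~\ref{proj}, the only higher inductive type we use is propositional
truncation.

\subsection*{Notation}

We follow \cite{warn}. Thus $(a : A) \to B\,a$ and $(a : A) \times B\,a$ are
dependent products and sums, $\trunc A$ is propositional truncation, and $|X|$
is the type underlying $X : \UU_\pt$. Paths are composed in diagrammatic order,
and $p_*$ is transport along $p$. The type $X \to_\pt W$ is pointed by the
constant map $0$, and $\Aut X \coloneqq \Omega(\UU_\pt, X)$ is the type of
pointed self-equivalences. A \emph{delooping} of $X$ is a pointed connected
type $Z$ with an identification $X = \Omega Z$. For $m < -2$, we take
`$m$-truncated' to mean contractible. We suppress universe levels and the
reassociation of $\Sigma$-types.%
\footnote{The bases of our bundles, and the deloopings obtained from them, lie
one universe above the fibres. By the replacement principle \cite{join}, a
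connected type with small loop space is equivalent to a small type. We assume
this principle, as \cite{warn} does, in order to deloop repeatedly within one
universe.}

We use three standard facts.
\begin{enumerate}
\item[(a)] The limit of a tower of maps $\pi_k : A_{k+1} \to A_k$ is the type
of sequences $a_k : A_k$ with paths $\pi_k\,a_{k+1} = a_k$. Limits commute with
$\Pi$ and $\Sigma$, and preserve $m$-truncatedness. The limit of a tower of
identity maps on $A$ is $A$.
\item[(b)] Let $X$ be pointed and $n$-connected, $n \ge -1$. For a family of
$r$-truncated types over $X$, the type of sections with a prescribed value at
$\pt$ is $(r-n-1)$-truncated \cite[Lemma~4]{warn}.
\item[(c)] \emph{Cavallo's trick:} two pointed maps into a loop space are equal
as soon as their underlying functions are \cite[Section~2.1]{central}.
\end{enumerate}

\section{Delooping types}

W\"arn approximates a delooping of $X$ by the type of \emph{torsors}: merely
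inhabited types $Y$ equipped with $(y : Y) \to X = (Y,y)$. This construction
takes the universe, with its tautological family, and returns another type with
a family over it. We will apply it again to its own output, so we first describe
it for an arbitrary family.

\begin{defi}
A \emph{bundle} is a type $B$ with a family $Y : B \to \UU$. Its \emph{total
type} is $EB \coloneqq (b : B) \times Y b$. A \emph{delooping} of the bundle is
a type $Z$ with a map $f : Z \to B$ such that $(z : Z) \times Y(f z)$ is
contractible and every $Y(f z)$ is merely inhabited. We write $DB$ for the type
of deloopings. The \emph{centre} map $c : DB \to EB$ sends $(Z,f)$ to
$(f z_0, y_0)$, where $(z_0,y_0)$ is the centre of contraction.
\end{defi}

By the fundamental theorem of identity types \cite[Theorem~11.2.2]{intro}, the
map $p \mapsto p_* y_0$ is an equivalence $(z_0 = z) \simeq Y(f z)$. So $Z$ is
connected, with loop space $Y(f z_0)$. For the bundle $\UU$ with $Y = \id$, the
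same theorem and univalence identify $D\UU$ with the type of pointed connected
types. In this case $E\UU$ is $\UU_\pt$ and $c$ is $\Omega$.

Given a family $L$ over $B$, let $B[L]$ be the bundle with base
$(b : B) \times L\,b$ and with fibre $Y b$ over $(b,l)$. Clearly
\begin{equation}\label{lift}
D(B[L]) \simeq ((Z,f) : DB) \times ((z : Z) \to L(f z)).
\end{equation}
For $e : EB$ we put
\[ N_e\,b \coloneqq (y : Y b) \to e = (b,y), \qquad T_eB \coloneqq B[N_e]. \]
Thus $T_X\UU$ is the type of $X$-torsors, without the condition $\trunc Y$.

\begin{lemma}\label{fibre}
For $(Z,f) : DB$ and $e : EB$ we have
$((z : Z) \to N_e(f z)) \simeq (e = c(Z,f))$. Hence $D(T_eB)$ is the fibre of
$c : DB \to EB$ over $e$. In particular, $D(T_X\UU) \simeq \Del(X)$.
\end{lemma}
\begin{proof}
The left-hand side is a product over the contractible type
$(z : Z) \times Y(f z)$, so evaluation at $(z_0,y_0)$ is an equivalence. The
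rest follows from \eqref{lift}.
\end{proof}

The next lemma is \cite[Theorem~2]{warn}, stated for a general bundle.

\begin{lemma}\label{contr}
If $EB$ is contractible, then so is $DB$. The unique delooping is
$(b : B) \times \trunc{Y b}$.
\end{lemma}
\begin{proof}
Replace $f : Z \to B$ by its family of fibres $W$. Then $DB$ becomes the type
of families $W$ over $B$ such that $((b,y) : EB) \times W b$ is contractible
and $W b \to \trunc{Y b}$ for all $b$. Since $EB$ is contractible, the first
condition says that $W b$ is contractible whenever $\trunc{Y b}$ holds.
Together, the conditions say that $W b$ is a proposition logically equivalent
to $\trunc{Y b}$. By univalence, the type of such $W$ is contractible.
\end{proof}

When $EB$ is not contractible, we choose a point $e$ of it, pass to $T_eB$, and
repeat. The tower records these choices.

\begin{defi}\label{tower}
Let $B$ be a bundle. By recursion on $k \ge 1$ we define a type $A_kB$ and, for
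each $s : A_kB$, a family $L_s$ over $B$. Writing $B_s$ for $B[L_s]$, we put
\begin{align*}
A_1B &\coloneqq 1, & L_\star\,b &\coloneqq 1,\\
A_{k+1}B &\coloneqq (s : A_kB) \times EB_s, &
L_{(s,e)}\,b &\coloneqq (l : L_s\,b) \times N_e(b,l),
\end{align*}
so that $B_{(s,e)} = T_eB_s$. Let $A_\infty B$ be the limit of the $A_kB$ along
the first projections. For $s : A_\infty B$ with components $s_k$, let
$L_s\,b \coloneqq \lim_k L_{s_k}b$. Here the transition maps are first
projections followed by transport along the paths contained in $s$.

For a pointed type $X$ we write $\TT \coloneqq T_X\UU$, and call
$A_k(X) \coloneqq A_k\TT$ the type of \emph{$A_k$-structures} on $X$.
\end{defi}

This is an ordinary recursion on the natural numbers, with values in
$(A : \UU) \times (A \to B \to \UU)$.

\begin{theorem}\label{main}
For every bundle $B$ there are maps $\rho_k : DB \to A_kB$, $1 \le k \le
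\infty$, compatible with the projections, such that the fibre of $\rho_k$ over
$s$ is $DB_s$. The map $\rho_\infty$ is an equivalence. In particular, for every
pointed type $X$,
\[ \Del(X) \simeq A_\infty(X), \]
and the delooping corresponding to $s : A_\infty(X)$ is
$(b : \TT) \times L_s\,b \times \trunc{Y b}$.
\end{theorem}
\begin{proof}
Fix $(Z,f) : DB$, and for $1 \le k \le \infty$ consider
\[ \Lambda_k \coloneqq (s : A_kB) \times ((z : Z) \to L_s(f z)). \]
We claim that $\Lambda_k$ is contractible. For $k = 1$ this is clear. An element
$(s,l) : \Lambda_k$ lifts $(Z,f)$ to a delooping $(Z,f_l)$ of $B_s$, where
$f_l\,z \coloneqq (f z, l z)$. By Lemma~\ref{fibre},
\begin{align*}
\Lambda_{k+1}
&\simeq ((s,l) : \Lambda_k) \times (e : EB_s) \times ((z : Z) \to N_e(f_l\,z))\\
&\simeq ((s,l) : \Lambda_k) \times (e : EB_s) \times (e = c(Z,f_l))
\simeq \Lambda_k.
\end{align*}
This proves the claim for finite $k$. By (a) we have
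$\Lambda_\infty \simeq \lim_k \Lambda_k$, so it holds for $k = \infty$ too.

Let $\rho_k(Z,f)$ be the first component of the centre of $\Lambda_k$. These
maps are compatible, because each projection between the types $A_kB$ lifts to a
map between the contractible types $\Lambda_k$. Summing $\Lambda_k$ over all
$(Z,f)$ and using \eqref{lift} gives
\[ DB \simeq (s : A_kB) \times DB_s, \]
with first component $\rho_k$.

It remains to show that $DB_s$ is contractible for $s : A_\infty B$. By
Lemma~\ref{contr}, it is enough to show this for $EB_s$. By (a) we have
$EB_s \simeq \lim_k EB_{s_k}$. Each transition map of this tower is a transport
composed with a projection of the form
\[ E(T_eB') \to EB', \qquad (b,h,y) \mapsto (b,y). \]
Such a projection is homotopic to the constant map at $e$, by $h\,y : e = (b,y)$.
So the limit is equivalent to the type of sequences $x_k : EB_{s_k}$ with paths
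$e_k = x_k$, for certain fixed points $e_k$. This is a product of singletons,
and hence contractible.
\end{proof}

To use the theorem we need to know the type $EB_s$ of extensions of $s$ to the
next stage. The following lemma adapts \cite[Lemma~3]{warn}.

\begin{lemma}\label{layer}
Let $e = (b_0,y_0) : EB$ and $X \coloneqq (Y b_0, y_0)$. Let
$\iota : X \to_\pt (EB,e)$ be the map $x \mapsto (b_0,x)$. Then
\[ E(T_eB) \simeq (0 =_{X \to_\pt (EB,e)} \iota). \]
For any $e' = (b,h,y) : E(T_eB)$, we have $(Y b, y) = X$ and
$(E(T_eB),e') \simeq_\pt (X \to_\pt \Omega(EB,e))$.
\end{lemma}
\begin{proof}
Inserting one singleton and contracting another gives
\begin{align*}
E(T_eB)
&\simeq ((b,y) : EB) \times (p : e = (b,y)) \times (h : N_e\,b) \times (h\,y = p)\\
&\simeq (h : N_e\,b_0) \times (h\,y_0 = \refl).
\end{align*}
The last type consists of the pointed homotopies from $0$ to $\iota$. The path
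$h\,y$ identifies $X$ with $(Y b,y)$. Finally, an identity type $0 = \iota$ with
a chosen point is equivalent as a pointed type to the loop space at $0$, and
$\Omega$ commutes with $X \to_\pt -$.
\end{proof}

So $A_2(X)$ consists of families $\mu\,x : X \simeq_\pt (|X|,x)$ with
$\mu\,\pt = \id$. These are coherent $H$-space structures $xy \coloneqq
\mu\,x\,y$ with invertible left multiplications. At the next stage, $\iota\,x$
is the multiplication $(y,z) \mapsto (\mu\,x)^{-1}((xy)z)$. Extending $\mu$ to
an $A_3$-structure therefore means giving an associator compatible with the unit
laws.

\begin{cor}\label{trunc}
If $EB$ is $m$-truncated, then so is $DB$. Hence, if the type $EB_s$ of
extensions of $s : A_kB$ is $m$-truncated, then so is the fibre of $\rho_k$ over
$s$.
\end{cor}
\begin{proof}
By Lemma~\ref{layer} and induction, all the types $EB_s$ and $A_kB$ are
$m$-truncated. Hence so is $A_\infty B \simeq DB$. For the second claim, apply
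the first to $B_s$.
\end{proof}

W\"arn's theorem is the case $k = 1$, $m = -2$. Its hypothesis is not necessary
for unique delooping: for a pointed set with three elements, $A_2$ has four
elements and $\Del$ has one.

\begin{cor}\label{range}
Let $X$ be $n$-connected and $t$-truncated, $n \ge -1$. For finite $k \ge 1$,
the map $\rho_k : \Del(X) \to A_k(X)$ is $(t+2-(k+1)(n+2))$-truncated. In
particular, it is an equivalence when $t \le (k+1)(n+2)-4$.
\end{cor}
\begin{proof}
By Corollary~\ref{trunc}, it suffices to prove the same bound for $E\TT_s$,
where $s : A_k(X)$. For $k = 1$, this is the statement that $A_2(X)$ is
$(t-2n-2)$-truncated \cite[Corollary~6]{warn}. If $E\TT_s$ is $r$-truncated,
then $X \to_\pt (E\TT_s,e)$ is $(r-n-1)$-truncated by (b). So $E\TT_{(s,e)}$ is
$(r-n-2)$-truncated by Lemma~\ref{layer}.
\end{proof}

For example, the deloopings of a $t$-type are its $A_{t+3}$-structures, and the
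deloopings of an $n$-connected $(3n+2)$-type are its $H$-space structures.

The higher stages can also be expressed without mention of the universe. Write
$\Phi W$ for $X \to_\pt W$, so that $\Phi^jW$ is the type of maps of $j$
variables in $X$ that are pointed in each variable. Since $\Phi$ commutes with
$\Omega$, Lemma~\ref{layer} gives by induction
\begin{equation}\label{layers}
(E\TT_s,e) \simeq_\pt \Phi^k\Omega^{k-1}\Aut X
\qquad\text{for } s : A_k(X) \text{ and } e : E\TT_s.
\end{equation}

\begin{cor}\label{obstruction}
For $k \ge 2$ and $s : A_k(X)$ there is an \emph{obstruction}
$o_s : \Phi^{k+1}\Omega^{k-2}X$ such that the type of extensions of $s$ to an
$A_{k+1}$-structure is equivalent to $0 = o_s$.
\end{cor}
\begin{proof}
By Lemma~\ref{layer} and \eqref{layers}, the type of extensions is an identity
type $0 = \iota$ in $\Phi^k\Omega^{k-2}\Aut X$. The $H$-space structure
underlying $s$ identifies the constant family of pointed types $x \mapsto X$
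with the family $x \mapsto (|X|,x)$. Taking pointed sections, we get
$\Phi X \simeq_\pt (X \to_\pt X, \id)$. So there is a pointed embedding of
$\Aut X$ in $\Phi X$. Both $\Phi$ and $\Omega$ preserve embeddings, and we let
$o_s$ be the image of $\iota$.
\end{proof}

We now show that Corollary~\ref{range} is optimal. The idea is to perturb the
$A_k$-structure of a loop space by a cup product. The next lemma will show that
the result cannot come from a delooping. For $e = (b_0,y_0)$, $h : N_e\,b$ and
$x : Y b$, write $\bar h\,x : b_0 = b$ for the first component of $h\,x$.

\begin{lemma}\label{closed}
Suppose given a delooping of $T_eB$ with centre $(b,h,y)$. Then for all
$x', x'' : Y b$ we can construct $x^* : Y b$ with
$\bar h\,x^* = \bar h\,x' \cdot (\bar h\,y)^{-1} \cdot \bar h\,x''$.
\end{lemma}
\begin{proof}
Write the delooping as $z \mapsto (f z, h_z)$, with base point $z_0$. For
$p : z_0 = z$, path induction gives
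$\bar h_z(p_*y) = \bar h\,y \cdot \ap_f\,p$. Since $p \mapsto p_*y$ is an
equivalence, we can write $x' = p'_*y$ and $x'' = p''_*y$ for loops $p'$ and
$p''$. Take $x^* \coloneqq (p' \cdot p'')_*y$.
\end{proof}

\begin{theorem}\label{sharp}
Let $k \ge 2$ and $n, m \ge -1$, and put $t \coloneqq m+(k+1)(n+2)-2$. Then
\[ X \coloneqq \K(\Z,n+1) \times \K(\Z,n+1) \times \K(\Z,t) \]
is $n$-connected and $t$-truncated, and $\rho_k : \Del(X) \to A_k(X)$ is not
$(m-1)$-truncated.
\end{theorem}
For $m = -1$, this says that the range in which $\rho_k$ is an equivalence
cannot be extended.
\begin{proof}
The first claim holds since $t \ge n+1$. Write $X = G \times G \times H$, and
identify $X$ with $\Omega Z$, where $Z$ is the product of the standard
deloopings of the factors. Let $s \coloneqq \rho_{k-1}Z$. The bundle $\TT_s$ has
the form $T_eB$: for $k = 2$ we have $B = \UU$ and $e = X$, and otherwise
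$s = (s',e)$ and $B = \TT_{s'}$. In both cases, using \eqref{layers},
\[ \Omega(EB,e) \simeq_\pt \Phi^{k-2}\Omega^{k-2}\Aut X. \]
Suppose that $\rho_k$ is $(m-1)$-truncated. Then so is
$c : D(T_eB) \to E(T_eB)$, since by Lemma~\ref{fibre} its fibres are fibres of
$\rho_k$. Put $U \coloneqq \K(\Z,m+1)$. We claim that every
\[ \phi : U \to_\pt G \to_\pt G \to_\pt \Omega(EB,e) \]
then satisfies $(u : U) \to (g_1\,g_2 : G) \to \phi\,u\,g_1\,g_2 = \refl$.

By the choice of $s$ and Lemma~\ref{fibre}, we have a delooping $f : Z \to B$
with $Y(f z) = (\pt = z)$, and we may assume that $e$ is its centre
$(b_0,\refl)$. It lifts to a delooping of $T_eB$ with centre $(b_0,h,\refl)$,
where $h\,\refl = \refl$ and $\bar h\,x = \ap_f\,x$ for $x : X$. For $u : U$,
define $h_u : N_e\,b_0$ by
\[ h_u(g_1,g_2,v) \coloneqq \phi\,u\,g_1\,g_2 \cdot h(g_1,g_2,v). \]
The fibres of $c$ over the points $(b_0,h_u,\refl)$ form a family of
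$(m-1)$-truncated types over the $m$-connected type $U$. This family has a point
over $\pt$, since $h_\pt = h$. By (b), it has a section. So Lemma~\ref{closed}
applies to $h_u$ for every $u$.

Take $x' \coloneqq (g_1,\pt,\pt)$ and $x'' \coloneqq (\pt,g_2,\pt)$, whose
composite in $\Omega Z$ is $x \coloneqq (g_1,g_2,\pt)$. As $\phi$ is pointed in
each variable, $h_u$ agrees with $h$ at $x'$, $x''$ and $\refl$. We thus get
$x^*$ with
\[ \bar h_u\,x^* = \ap_f\,x' \cdot \ap_f\,x'' = \bar h\,x. \]
Taking the first component of a path is an equivalence from
$(y : |X|) \times (e = (b_0,y))$ to $b_0 = b_0$. Therefore
$(x^*, h_u\,x^*) = (x, h\,x)$. Transport along the resulting path $x^* = x$
takes $h_u\,x^*$ to $h_u\,x$, so $h_u\,x = h\,x$. Cancelling $h\,x$ proves the
claim.

It remains to find a $\phi$ for which the claim fails. The type $G \to_\pt H$ is
a pointed retract of $\Aut X$. Indeed, we send $\alpha$ to the shear
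$(g_1,g_2,v) \mapsto (g_1,g_2,v \cdot \alpha\,g_1)$, and recover $\alpha$ from
the last component on $(g_1,\pt,\pt)$. All pointing conditions follow from (c).
Since $G$ is also a pointed retract of $X$, the type
\[ R \coloneqq \underbrace{G \to_\pt \cdots \to_\pt G}_{k-1} \to_\pt \Omega^{k-2}H \]
is a pointed retract of $\Omega(EB,e)$. By the choice of $t$, we have
$\Omega^{k-2}H = \K(\Z,(m+1)+(k+1)(n+1))$. So the cup product of $k+2$ variables
is a map $\psi : U \to_\pt G \to_\pt G \to_\pt R$. Applying the claim to its
composite with $R \to_\pt \Omega(EB,e)$ shows that $\psi\,u\,g_1\,g_2 = 0$ for
all $u, g_1, g_2$. By (c), used three times, $\psi = 0$. But iterated looping
takes the cup product to multiplication of integers \cite[Section~4.3]{warn},
which is not zero.
\end{proof}

\section{Delooping maps}

Let $Z$ be pointed and connected, let $W$ be pointed, and let
$g : \Omega Z \to_\pt \Omega W$. We want to describe
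$\Omega^{-1}g \coloneqq (F : Z \to_\pt W) \times (g = \Omega F)$. As anticipated
in \cite[Section~5]{warn}, this reduces to the case of objects: we only have to
choose the right bundle. We start with dependent maps. Regard $Z$ as a bundle
with $Y z \coloneqq (\pt = z)$.

\begin{lemma}\label{sections}
For a family $C$ over $Z$, we have $D(Z[C]) \simeq ((z : Z) \to C z)$ and
$E(Z[C]) \simeq C\,\pt$. Under these equivalences, $c$ is evaluation at $\pt$.
\end{lemma}
\begin{proof}
The type $EZ$ is a singleton, so $DZ$ is contractible by Lemma~\ref{contr}.
Since $Z$ is connected, $(Z,\id)$ is an element of $DZ$, and its centre is
$(\pt,\refl)$. Now apply \eqref{lift}.
\end{proof}

The following consequence is a version of Zabrodsky's lemma.

\begin{cor}\label{zab}
Let $\gamma : C\,\pt$. If $\Omega Z \to_\pt (C\,\pt,\gamma)$ is $m$-truncated,
then the type of sections of $C$ with value $\gamma$ at $\pt$ is
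$(m-1)$-truncated.
\end{cor}
\begin{proof}
By Lemmas~\ref{fibre} and~\ref{sections}, this type is $D(T_\gamma Z[C])$. By
Lemma~\ref{layer}, $E(T_\gamma Z[C])$ is an identity type in
$\Omega Z \to_\pt (C\,\pt,\gamma)$. We conclude by Corollary~\ref{trunc}.
\end{proof}

Now take $C$ to be constant at $|W|$, and put $Q \coloneqq T_{\pt_W}Z[C]$. Its
base is equivalent to
\[ (z : |Z|) \times (w : |W|) \times ((\pt = z) \to (\pt = w)). \]
Hence $EQ \simeq (w : |W|) \times (h : \Omega Z \to \pt = w)$. Contracting the
pair $(w,h\,\refl)$ as in Lemma~\ref{layer} gives
$EQ \simeq (\Omega Z \to_\pt \Omega W)$. We may therefore define
$A_k(g) \coloneqq A_k(T_gQ)$.

\begin{theorem}\label{maps}
We have $\Omega^{-1}g \simeq A_\infty(g)$. If $Z$ is $n$-connected, $n \ge 0$,
and $W$ is $t$-truncated, then $\Omega^{-1}g \to A_k(g)$ is
$(t-(k+1)(n+1))$-truncated.
\end{theorem}
The case $k = 1$ of the bound is \cite[Corollary~10]{warn}.
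\begin{proof}
By Lemmas~\ref{fibre} and~\ref{sections}, $DQ \simeq (Z \to_\pt W)$. The
delooping corresponding to $F$ is
$z \mapsto (z,\ F z,\ p \mapsto \pt_F^{-1} \cdot \ap_F\,p)$, where
$\pt_F : F\,\pt = \pt$. By path induction on $\pt_F$, its centre corresponds to
$\Omega F$. So $D(T_gQ) \simeq \Omega^{-1}g$, and Theorem~\ref{main} applies.

For $s : A_k(g)$, the bundle $(T_gQ)_s$ arises from $Z[C]$ by $k+1$ applications
of $T$. The total type of $Z[C]$ is $t$-truncated and its fibres are
$(n-1)$-connected. By Lemma~\ref{layer} and (b), each application lowers the
truncation level of the total type by $n+1$. The bound now follows from
Corollary~\ref{trunc}.
\end{proof}

\section{Applications}

\subsection{Stabilisation}

Let $\Del^d(X)$ be the type of sequences $Z_1, \dots, Z_d$ in which each term is
a delooping of the one before, starting from $Z_0 \coloneqq X$. Let
$\Del^\infty(X)$ be the limit over $d$. Repeated use of Theorem~\ref{main}
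describes all of these types. The type $A_2(X)$ alone bounds how far they differ
from one another.

\begin{theorem}\label{stab}
Suppose that $A_2(X)$ is $m$-truncated. Then $A_2(Z)$ is $(m-1)$-truncated for
every delooping $Z$ of $X$, and the map $\Del^{d+1}(X) \to \Del^d(X)$ is
$(m-d)$-truncated for every $d \ge 0$. In particular, if $A_2(X)$ is
contractible, then so is $\Del^\infty(X)$.
\end{theorem}
\begin{proof}
Let $Z$ be a delooping of $X$. It gives a point of $A_2(X)$, so
$\Phi \Aut X \simeq A_2(X)$ by \eqref{layers}, and this type is $m$-truncated.
By Corollary~\ref{trunc}, $\Del(X)$ is $m$-truncated. Pointing it by $Z$, we see
that $\Phi\Del(X)$ is $m$-truncated as well. The fibre sequence
$\Del(X) \to D\UU \to \UU_\pt$ continues to the left as
\[ \Aut Z \to \Aut X \to \Del(X). \]
Since $\Phi$ preserves fibres, $\Phi\Aut Z$ is $m$-truncated.

By Lemma~\ref{layer}, $A_2(Z)$ is the type of sections of
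$z \mapsto (Z = (|Z|,z))$ with value $\refl$ at $\pt$. The fibre of this family
at $\pt$ is $\Aut Z$, and $\Omega Z = X$. So $A_2(Z)$ is $(m-1)$-truncated by
Corollary~\ref{zab}.

By induction, $A_2(Z_d)$ is $(m-d)$-truncated. By Corollary~\ref{trunc}, so is
$\Del(Z_d)$, which is the fibre of $\Del^{d+1}(X) \to \Del^d(X)$.
\end{proof}

If $X$ is $t$-truncated, we can take $m = t$ and recover the stabilisation
theorem of \cite{highergroups}. If $X$ is central, we can take $m = -2$ and
recover the unique infinite delooping of \cite[Corollary~4.20]{central}. As
noted there, a type with contractible $A_2$ need not be central.

\subsection{Higher equivalence relations}

A pointed connected type is a surjection out of $1$. We now replace $1$ by any
type $I$. An \emph{$I$-bundle} is a type $B$ with families $Y_i : B \to \UU$ for
$i : I$. Put
\begin{gather*}
E_iB \coloneqq (b : B) \times Y_i\,b, \qquad EB \coloneqq (i : I) \to E_iB,\\
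N_e\,b \coloneqq (i : I) \to (y : Y_i\,b) \to e\,i = (b,y).
\end{gather*}
A delooping of $B$ is a map $f : Z \to B$ such that $(z : Z) \times Y_i(f z)$ is
contractible for each $i$, and $(i : I) \times Y_i(f z)$ is merely inhabited for
each $z$. The centres of contraction define $c : DB \to EB$, and
Definition~\ref{tower} makes sense as it stands.

Consider the $I$-bundle $B \coloneqq (I \to \UU)$ with $Y_i\,P \coloneqq P\,i$.
An element of $EB$ is a relation $R : I \to I \to \UU$ together with
$r : (i : I) \to R\,i\,i$. We write $A_k(R,r) \coloneqq A_k(T_{(R,r)}B)$.

\begin{theorem}\label{equiv}
Theorem~\ref{main} holds for $I$-bundles, with $(i : I) \times Y_i\,b$ in place
of $Y b$ in the description of the delooping. In particular, $A_\infty(R,r)$ is
equivalent to the type of surjections $q : I \to Z$ equipped with equivalences
$R\,i\,j \simeq (q\,j = q\,i)$ that take $r\,i$ to $\refl$.
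\end{theorem}
\begin{proof}
Apart from \eqref{lift}, the proof of Theorem~\ref{main} has three ingredients,
which we check in turn. First, for a delooping $(Z,f)$, the type
$(z : Z) \to N_e(f z)$ is the product over $i$ of a product over the
contractible type $(z : Z) \times Y_i(f z)$. It is therefore equivalent to
$e = c(Z,f)$. Second, suppose that every $E_iB$ is contractible. Then the
conditions on the family of fibres $W$ of a delooping say that $W b$ is a
proposition logically equivalent to $\trunc{(i : I) \times Y_i\,b}$, so $DB$ is
contractible. Third, $E_i(T_eB) \to E_iB$ is homotopic to the constant map at
$e\,i$. Hence every $E_iB_s$ is contractible for $s : A_\infty B$.

A delooping of $I \to \UU$ gives, for each $i$, a family over $Z$ with
contractible total type. Such a family is $z \mapsto (q\,i = z)$ for a unique
$q\,i : Z$. The condition of being merely inhabited says that $q$ is surjective,
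and the centre is the relation $(i,j) \mapsto (q\,j = q\,i)$ with its
reflexivity. The last claim follows by taking the fibre of $c$ over $(R,r)$.
\end{proof}

So a reflexive relation with an $A_\infty$-structure serves as a homotopy
coherent equivalence relation. It has an effective quotient, and the type of all
such relations on $I$ is equivalent to the type of surjections out of $I$.

\subsection{Projective spaces}\label{proj}

Stasheff \cite{stasheff} defines an $A_k$-structure to be a sequence of $k$
nested fibrations, in which each total space contracts inside the next. Assuming
pushouts, we now compare this with Definition~\ref{tower}. We normalise his
definition so that each base is the mapping cone of the previous projection.

For a map $u : V \to W$, let
$\Null(u) \coloneqq (w : W) \times ((v : V) \to w = u\,v)$. A \emph{bundle map}
$f : \Hom(P,B)$ is a function on bases with identifications $Y p = Y(f p)$. It
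induces $Ef : EP \to EB$. Every bundle $P$ has a unique bundle map to $\UU$, and
we let $\Cone(P)$ be the type of null-homotopies of the induced map
$EP \to \UU_\pt$. An element $\nu : \Cone(P)$ extends the family $Y$ over the
mapping cone of $EP \to P$. We call the resulting bundle $P^\nu$. It comes with
a null-homotopy $\kappa$ of the inclusion $EP \to EP^\nu$.

Define types $S_k$, and bundles $P_\sigma$ for $\sigma : S_k$, as follows. Let
$S_0 \coloneqq 1$, with $P_\star$ empty, and put
\[ S_{k+1} \coloneqq (\sigma : S_k) \times \Cone(P_\sigma), \qquad
P_{(\sigma,\nu)} \coloneqq P_\sigma^\nu. \]
Then $S_1 \simeq \UU_\pt$. Over $X : S_1$, the successive bases are the
projective spaces $1, \Sigma X, \dots$ of $X$.

\begin{theorem}\label{compare}
The towers $S_k$ and $(X : \UU_\pt) \times A_k(X)$, $k \ge 1$, are equivalent
over $\UU_\pt$.
\end{theorem}
\begin{proof}
For any bundles $P$ and $B$ we have
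\begin{align*}
(e : EB) \times \Hom(P,T_eB)
&\simeq (f : \Hom(P,B)) \times \Null(Ef)\\
&\simeq (\nu : \Cone(P)) \times \Hom(P^\nu,B).
\end{align*}
The first equivalence unfolds the definition of $T_e$. For the second, put
$F\,V \coloneqq (b : B) \times (V = Y b)$ for $V : \UU$. Then $\Hom(P,B)$ is the
type of sections of $p \mapsto F(Y p)$, and $EB \simeq (W : \UU_\pt) \times
F|W|$. So a null-homotopy of $Ef$ consists of some $\nu : \Cone(P)$, together
with the data that extend the section $f$ over the pushout $P^\nu$. Read from
right to left, this equivalence sends $f^+ : \Hom(P^\nu,B)$ to its restriction
to $P$, with the null-homotopy obtained by applying $Ef^+$ to $\kappa$.

Let $M_kB \coloneqq (\sigma : S_k) \times \Hom(P_\sigma,B)$. These types form a
tower under restriction. Summing the equivalences above over $\sigma$ gives
\[ \theta : (e : EB) \times M_k(T_eB) \simeq M_{k+1}B. \]
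We check that $\theta$ commutes with restriction. A bundle map $P^\nu \to T_eB$
consists of $f^+ : \Hom(P^\nu,B)$ and a null-homotopy $h$ of $Ef^+$ at $e$. The
two ways around the square give two null-homotopies of the composite
$EP \to EP^\nu \to EB$, one from $\kappa$ and one from $h$. They are equal by
naturality of $h$ along the paths of $\kappa$.

On the other side, reassociating gives
$(e : EB) \times A_{k+1}(T_eB) \simeq A_{k+2}B$, also compatibly with
restriction. Both $A_1B$ and $M_0B$ are contractible. Induction on $k$, for all
$B$ at once, therefore yields an equivalence of towers $A_{k+1}B \simeq M_kB$.
Finally, take $B = \UU$. Then $M_k\UU \simeq S_k$ and
$A_{k+1}\UU \simeq (X : \UU_\pt) \times A_k(X)$, and for $k = 1$ the equivalence
is the identity of $\UU_\pt$.
\end{proof}

\section{Concluding remarks}

The operation $T_e$ is abstracted from two constructions in \cite{warn}. The
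type of torsors there is essentially $T_X\UU$, and the relation used in
\cite[Lemma~9]{warn} to deloop maps corresponds to $T_gQ$. The proof of
Theorem~\ref{main} passes to a limit along null maps. It is dual to the passage
to a colimit along null maps in the join construction \cite{join}, which builds
projective spaces from a delooping that is already given; see also
\cite{buchholtz}. Theorem~\ref{maps} may be compared with Kraus's description of
maps out of a propositional truncation \cite{kraus}, which assumes Reedy limits.

Our method depends on invertibility, since all of its coherences are supplied by
identity types. It does not define $A_\infty$-monoids or semisimplicial types.
Nor does it decide whether a given type deloops. For $S^3$, for example,
Corollary~\ref{obstruction} leaves an obstruction in $\Omega^{4k+1}S^3$ at each
stage $k \ge 2$, and we do not know how to trivialise all of these internally.
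The arguments above have not been formalised.

\end{document}
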